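# A pathwise approach to the stochastic differential equations of non-relativistic quantum electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Güneysu, Matte and Møller on the Fock space-valued stochastic differential equations of non-relativistic quantum electrodynamics with spin. The theorem provides unique solutions, a stochastic flow with the Feller and strong Markov properties, and strong solvability. A random unitary transformation turns the equation into a parabolic one, which is solved path by path with one Neumann series. We also show that the existence statement requires an infrared condition. The original proof uses this condition tacitly, and the physical models satisfy it. Without it the statement is false, and we prove it for a smaller core of initial values.

## 1 Introduction

Non-relativistic quantum electrodynamics (NRQED) describes Schrödinger particles with spin coupled to a quantized radiation field. The Feynman–Kac integrands of this model, and of Nelson's model, are random operators on Fock space. Güneysu, Matte and Møller [GMM] identified them as the solution operators of a linear stochastic differential equation (SDE) and developed its solution theory. This SDE has unbounded, random, non-commuting coefficients and is in general not coercive. The purpose of this article is to prove their main theorem by a short pathwise argument.

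Subsect. 1.1 states the result and outlines the proof, and Subsect. 1.2 discusses earlier work. Notation and hypotheses are collected in Sect. 2.

### 1.1 The equation and the main result

Let $\mathcal F$ be a bosonic Fock space and $\mathcal H=\mathbb C^L\otimes\mathcal F$. Let $X$ be a diffusion in $\mathbb R^\nu$ on a time interval $I$, such as a Brownian motion or a Brownian bridge. The equation is
$$
Y_t=\eta-\int_0^t\hat H(X_r)Y_r\,dr-i\int_0^t v(X_r)Y_r\cdot dX_r, \tag{1.1}
$$
where, with $q_x=\operatorname{div}G_x$,
$$
v(x)=\xi-d\Gamma(m)-\varphi(G_x),\qquad
\hat H(x)=\tfrac12v(x)^2-\tfrac i2\varphi(q_x)+d\Gamma(\omega)-\sigma\cdot\varphi(F_x)+V(x).
$$
These operators are defined on the domain $\hat{\mathcal D}$ of $d\Gamma(m)^2+d\Gamma(\omega)$, which carries the graph norm.

Put $\breve q=\frac12(q-im\cdot G)$ and consider the infrared condition
$$
\sup_x\|\omega^{-1/2}m^2f_x\|<\infty\qquad\text{for }f=G_\ell,\ F_j,\ \breve q. \tag{IR}
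$$
Under our hypotheses it is automatic if $m$ is bounded on $\{\omega\le\varepsilon\}$ for some $\varepsilon>0$. This covers $m=0$, $|m|\le c\omega$, and massive bosons, hence NRQED, Nelson's model, and their fiber Hamiltonians. We set
$$
\mathcal D=\hat{\mathcal D}\ \text{ if (IR) holds},\qquad \mathcal D=\hat{\mathcal D}\cap D(d\Gamma(1))\ \text{ otherwise}.
$$

**Theorem 1.1.** *Assume Hyp. 2.1 and 2.2. In (2)–(4), let $V$ also be bounded and continuous.*

1. *For every $\mathfrak F_0$-measurable $\eta:\Omega\to\mathcal D$ there is, up to indistinguishability, exactly one continuous $\mathcal H$-valued semimartingale that a.s. has paths in $C(I,\hat{\mathcal D})$ and solves (1.1) on $[0,\sup I)$.*
2. *The system formed by (1.1) and the equation for $X$ has a stochastic flow on $\mathbb R^\nu\times\mathcal H$.*
3. *This flow has the Feller and strong Markov properties.*
4. *The system has a unique probabilistically strong solution.*

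The precise statements are Thms. 4.2 and 6.1–6.4.

**Remark 1.2.** This is [GMM, Thm. 1.1] with one necessary correction. There, (1) is asserted for all $\hat{\mathcal D}$-valued $\eta$ even when (IR) fails. **In that generality the assertion is false**, as App. A shows. The proof in [GMM] uses (IR) in Lem. C.1, where $\varphi(m_\ell^2f)$ is bounded relative to $(1+d\Gamma(\omega))^{1/2}$. Under (IR) we obtain the theorem exactly as stated there. Our proof of (2)–(4) does not need (IR).

The proof has three steps, and spin needs no separate treatment.

*Step 1* (Sect. 3). We write the solution, for $V=0$, as
$$
Y_t=e^{-iX_t\cdot(\xi-d\Gamma(m))}e^{i\varphi(\kappa_t)}Z_t,
$$
where $\kappa$ is a one-boson process. The unitary factors absorb all the noise. We let $\kappa$ be damped at rate $\omega$. The damping cancels the creation operator that arises when $d\Gamma(\omega)$ is conjugated with $e^{i\varphi(\kappa_t)}$. What remains is a heat equation for $Z$ with a perturbation of relative order $\frac12$, *both in $\mathcal H$ and in $\mathcal D$*. We solve it for arbitrary continuous paths.

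*Step 2* (Sect. 4). One application of Itô's formula shows that $Y$ solves (1.1). The energy identity gives uniqueness.

*Step 3* (Sects. 5 and 6). The solution is a deterministic continuous function of $(X,\kappa,\eta)$. Hence (2)–(4) reduce to statements about $X$ and $\kappa$.

### 1.2 Earlier work

We know of no proof of Thm. 1.1 other than the one in [GMM]. It starts from Hiroshima's formula for the spinless integrand [Hi] and adds spin through a normal ordered series. The series is verified term by term with Itô's formula and a stochastic Fubini theorem. Regularity in $\hat{\mathcal D}$ and dependence on random initial data then come from weighted moment estimates in Fock space. None of these ingredients is needed here. We do not rederive the normal ordered series, the moment bounds, or the Feynman–Kac formulas of [GMM].

The later papers [Ma1, Ma2] take the theorem from [GMM]. The papers [MM, HM, FH] treat linearly coupled models through explicit formulas.

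Several of our tools are borrowed:

- Removing the noise by a change of unknown goes back to Doss and Sussmann [Do, Su]. For Hilbert space equations whose noise coefficients generate commuting groups, see [DIT] and [DZ, §6.6].
- The two unitaries are those of Lee, Low and Pines [LLP], here with a time-dependent displacement.
- The process $e^{im\cdot X_t}\kappa_t$ is the process $U_t^+$ of [GMM]. We construct it as they do, with Nelson's isometries [Ne]; compare the dilation argument in [HS].
- The energy identity and the use of Kolmogorov's criterion also follow [GMM].
- Lem. 3.2 is a standard parabolic argument [He].

What we add is the damped transformation, the observation in Lem. 3.1 that it loses no regularity, and the counterexample.

## 2 Definitions and assumptions

### 2.1 Operators in Fock space

Let $\mu$ be $\sigma$-finite, let $\mathfrak h=L^2(\mathcal M,\mu)$ be separable, and let $\mathcal F$ be the bosonic Fock space over $\mathfrak h$. Scalar products are antilinear in the first argument, and $\varphi(f)=a^\dagger(f)+a(f)$. We fix measurable functions $\omega:\mathcal M\to(0,\infty)$ and $m:\mathcal M\to\mathbb R^\nu$, a vector $\xi\in\mathbb R^\nu$, and hermitian $L\times L$ matrices $\sigma_1,\dots,\sigma_S$. We abbreviate
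$$
P=d\Gamma(m),\qquad p=\xi-P,\qquad N=d\Gamma(1),\qquad\theta=1+d\Gamma(\omega).
$$
Put $\mathcal M_n=\{\omega+\omega^{-1}+m^2\le n\}$. Let $\mathcal C\subset\mathcal H$ consist of the vectors that, for some $n$, have at most $n$ bosons, all in $\mathcal M_n$. It is a core for all functions of $P$, $N$, $\theta$ used below.

The following facts are standard [Ar]. For measurable $h>0$ and $\|f\|_h=\|(1+h^{-1})^{1/2}f\|$,
$$
\|a(f)\psi\|\le\|h^{-1/2}f\|\,\|d\Gamma(h)^{1/2}\psi\|, \tag{2.1}
$$
$$
\|a^\#(f)\psi\|\le\|f\|_h\|(1+d\Gamma(h))^{1/2}\psi\|,\qquad
\|\varphi(f)\varphi(g)\psi\|\le c\|f\|_h\|g\|_h\|(1+d\Gamma(h))\psi\|, \tag{2.2}
$$
where $a^\#$ is $a$ or $a^\dagger$. The Weyl operator $e^{i\varphi(f)}$ is strongly continuous in $f\in\mathfrak h$. If $\langle f,g\rangle$ is real, then $\varphi(f)$ and $\varphi(g)$ commute strongly and $e^{i\varphi(f+g)}=e^{i\varphi(f)}e^{i\varphi(g)}$. Moreover,
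$$
e^{ix\cdot P}\varphi(f)e^{-ix\cdot P}=\varphi(e^{im\cdot x}f). \tag{2.3}
$$
For $h\in\{1,\omega,m_\ell\}$ and $f\in D(h)$, we have on $\mathcal C$
$$
[d\Gamma(h),a^\dagger(f)]=a^\dagger(hf),\qquad[d\Gamma(h),a(f)]=-a(hf), \tag{2.4}
$$
$$
d\Gamma(h)e^{i\varphi(f)}=e^{i\varphi(f)}\big(d\Gamma(h)+\varphi(ihf)+\langle f,hf\rangle\big). \tag{2.5}
$$

### 2.2 Generalized fiber Hamiltonians

Let $\mathfrak k=L^2\big(\mathcal M,[\omega^{-1}+(\omega+\frac12m^2)^2]\mu\big)\subset\mathfrak h$. The next hypothesis is implied by [GMM, Hyp. 2.3].

**Hypothesis 2.1.** We have $G\in C^1(\mathbb R^\nu,\mathfrak h^\nu)$ and $F:\mathbb R^\nu\to\mathfrak h^S$. The components of $G$, $\partial_\ell G$, $F$ and $im\cdot G$ are bounded continuous maps into $\mathfrak k$. Some conjugation $C$ on $\mathfrak h$ commutes with all $e^{-t\omega+im\cdot x}$, $t\ge0$, and fixes all $G_{\ell,x}$ and $F_{j,x}$.

Let $\mathfrak h_C$ be the real space of vectors fixed by $C$. Scalar products of its elements are real, and it contains $\breve q_x$. As in [GMM], $v^2$ stands for the expanded expression
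$$
\tfrac12v(x)^2=\tfrac12p^2-\varphi(G_x)\cdot p+\tfrac12\varphi(G_x)^2-\tfrac i2\varphi(im\cdot G_x). \tag{2.6}
$$
By (2.2), $v_\ell(x)$ and $\hat H(x)-V(x)$ are continuous in $x$ with values in $\mathcal B(\hat{\mathcal D},\mathcal H)$. By (2.4), $\langle\phi,v^2\psi\rangle=\langle v\phi,v\psi\rangle$ on $\mathcal C$, and hence on $\hat{\mathcal D}$.

Put $\varpi=\omega$ if (IR) holds and $\varpi=\omega+1$ otherwise. Then $\mathcal D$ is the domain of
$$
\Theta=1+P^2+d\Gamma(\varpi),
$$
and we give it the norm $\|\Theta\psi\|$. With $w=1+\omega+m^2$, define weighted $L^2$-spaces $\mathfrak l\subset\mathfrak g\subset\mathfrak h$ by
$$
\|f\|_{\mathfrak l}^2=\|\omega^{-1/2}f\|^2+\|wf\|_\varpi^2,\qquad\|f\|_{\mathfrak g}^2=\|f\|^2+\|\omega^{1/2}f\|^2 .
$$
A subscript $C$ denotes intersection with $\mathfrak h_C$. For either choice of $\varpi$, the maps $G_\ell$, $F_j$, $\breve q$ are bounded into $\mathfrak l_C$. They are Borel measurable into $\mathfrak l$, because their products with $1_{\mathcal M_n}$ are continuous.

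### 2.3 Assumptions on the driving process

Let $I$ be $[0,\infty)$ or $[0,T]$, and put $I_s=I\cap[s,\infty)$. Path spaces carry the topology of locally uniform convergence. Let $B$ be a $\nu$-dimensional Brownian motion on a basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\in I},\mathbb P)$ satisfying the usual conditions. Let $\mathfrak F_{s,t}$ be generated by the null sets and the increments of $B$ on $[s,t]$.

**Hypothesis 2.2.** The drift $\beta:[0,\sup I)\times\mathbb R^\nu\to\mathbb R^\nu$ is continuous, and the following hold.

(a) For $s<\sup I$ and $\mathfrak F_s$-measurable $\chi$, there is a unique continuous semimartingale $X^{s,\chi}$ on $I_s$ with
$$
X_t=\chi+B_t-B_s+\int_s^t\beta(r,X_r)\,dr,\qquad s\le t<\sup I. \tag{2.7}
$$

(b) There are $\mathfrak F_{s,t}$-measurable random vectors $\Xi_{s,t}(x)$, continuous in $(t,x)\in I_s\times\mathbb R^\nu$ at every sample point, with $\Xi_{s,s}(x)=x$ and $X^{s,\chi}=\Xi_{s,\bullet}(\chi)$ a.s.

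(c) $\mathbb E\int_0^t\sup_{|x|\le n}|\beta(r,\Xi_{0,r}(x))|\,dr<\infty$ for all $t\in I$ and $n\in\mathbb N$.

(d) $\mathbb E|\Xi_{0,t}(x)-\Xi_{0,t}(y)|^\alpha\le c(t)|x-y|^\alpha$ for some $\alpha\ge2$ with $\alpha>\nu$ and some increasing $c:I\to[0,\infty)$.

Finally, $V$ is measurable, and $V(X_\bullet)\in L^1_{\rm loc}(I)$ a.s. for the process $X=X^{0,\chi}$ in (1.1).

This is implied by [GMM, Hyps. 2.4 and 2.7]; condition (c) follows from their fourth moment bound on $\beta$ by Hölder's inequality. Since $X^{s,\chi}$ is a semimartingale on all of $I_s$, its drift is a.s. integrable on compact subsets of $I_s$.

We use Itô's formula in Hilbert spaces [DZ, Thm. 4.32]. It applies to $C^2$ functions whose derivatives are uniformly continuous on bounded sets.

## 3 A deterministic evolution equation

The first lemma contains all the weighted estimates we need.

**Lemma 3.1.**

1. *For $f\in\mathfrak l$, the operators $\varphi(f)\theta^{-1/2}$ and $a(\omega f)\theta^{-1/2}$ are bounded on $\mathcal D$, with norms at most $c\|f\|_{\mathfrak l}$.*
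2. *The map $(f,\psi)\mapsto e^{i\varphi(f)}\psi$ is continuous from $\mathfrak l_C\times\mathcal D$ to $\mathcal D$.*

*Proof.* Let $f$ be supported in some $\mathcal M_n$, and let $\psi\in\mathcal C$. By (2.4),
$$
[\Theta,a^\dagger(f)]=a^\dagger((m^2+\varpi)f)+2a^\dagger(mf)\cdot P,\qquad
[\Theta,a(f)]=a((m^2-\varpi)f)-2a(mf)\cdot P .
$$
The functions $|m^2\pm\varpi|$, $|m|$ and $\omega^{1/2}|m|$ are bounded by $w$, and $(1+d\Gamma(\varpi))^{1/2}(1+|P|)\le2\Theta$. Hence (2.2) with $h=\varpi$ gives
$$
\|[\Theta,\varphi(f)]\psi\|\le c\|f\|_{\mathfrak l}\|\Theta\psi\|. \tag{3.1}
$$
The same bound holds for $[\Theta,a(\omega f)]$, despite the extra factor $\omega$. Indeed, $d\Gamma(\omega^2)\le d\Gamma(\omega)^2$, so (2.1) with $h=\omega^2$ and with $h=\omega$ gives
$$
\|a(\omega(m^2-\varpi)f)\psi\|\le\|wf\|\,\|d\Gamma(\omega)\psi\|,\qquad
\|a(\omega m_\ell f)P_\ell\psi\|\le\|wf\|\,\|d\Gamma(\omega)^{1/2}P_\ell\psi\|.
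$$
On $\mathcal H$, (2.1) and (2.2) give
$$
\|\varphi(f)\theta^{-1/2}\|\le2\|f\|_\omega,\qquad\|a(\omega f)\theta^{-1/2}\|\le\|\omega^{1/2}f\|. \tag{3.2}
$$
Since $\theta$ commutes with $\Theta$, these bounds prove (1) for our $f$ and $\psi$. The general case follows by density.

For (2), put $\psi_r=e^{ir\varphi(f)}\psi$. Its exponential series converges in the graph norm of every power of $N$. It stays in the Fock space over one set $\mathcal M_n$, where $\Theta\le c_n(1+N)^2$. We may therefore differentiate and use (3.1):
$$
\frac d{dr}\|\Theta\psi_r\|^2=2\operatorname{Re}\langle\Theta\psi_r,i[\Theta,\varphi(f)]\psi_r\rangle\le2c\|f\|_{\mathfrak l}\|\Theta\psi_r\|^2 .
$$
Thus
$$
\|\Theta e^{i\varphi(f)}\psi\|\le e^{c\|f\|_{\mathfrak l}}\|\Theta\psi\|.
$$
This extends to all $f\in\mathfrak l$ and $\psi\in\mathcal D$, because $\|\Theta\,\cdot\|$ is lower semicontinuous on $\mathcal H$.

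As $f\to0$ in $\mathfrak l$, the vectors $e^{i\varphi(f)}\psi$ converge to $\psi$ in $\mathcal H$, and the upper limit of their $\mathcal D$-norms is at most $\|\Theta\psi\|$. Hence they converge in $\mathcal D$. The group law on $\mathfrak l_C$ and the last bound give (2). ∎

**Lemma 3.2.** *Let $\mathcal K$ be $\mathcal H$ or $\mathcal D$, and let $J$ be a compact interval with left endpoint $s$. Let $R:J\to\mathcal B(\mathcal K)$ be bounded and strongly measurable, and let $z\in\mathcal K$. There is exactly one $Z\in C(J,\mathcal K)$ with $\theta^{1/2}Z\in L^1(J,\mathcal K)$ and*
$$
Z_t=e^{-(t-s)\theta}z+\int_s^te^{-(t-r)\theta}R_r\theta^{1/2}Z_r\,dr. \tag{3.3}
$$
*It is linear in $z$, and continuous in $(R,z)$ with respect to the supremum norms.*

*Proof.* The operator $\theta$ is self-adjoint in $\mathcal K$, and $\|\theta^{1/2}e^{-t\theta}\|\le t^{-1/2}$. The function $y=\theta^{1/2}Z$ must solve
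$$
y_t=\theta^{1/2}e^{-(t-s)\theta}z+\int_s^t\theta^{1/2}e^{-(t-r)\theta}R_ry_r\,dr .
$$
On $L^1(J,e^{-\lambda t}dt;\mathcal K)$ this integral operator has norm at most $(\pi/\lambda)^{1/2}\sup_r\|R_r\|$. For large $\lambda$, the Neumann series gives a unique solution $y$, continuous in $(R,z)$. Inserting $y$ for $\theta^{1/2}Z$ on the right of (3.3) defines $Z\in C(J,\mathcal K)$, and $\theta^{1/2}Z=y$ a.e. ∎

We now define the solution operator. Let $x\in C(I_s,\mathbb R^\nu)$ be a path along which $V$ is locally integrable, and let $\kappa\in C(I_s,\mathfrak g_C)$ with $\kappa_s=0$. Put
$$
U(x,f)=e^{-ix\cdot p}e^{i\varphi(f)},\qquad
Q_t=1-\|\omega^{1/2}\kappa_t\|^2+2i\,a(\omega\kappa_t)+\sigma\cdot\varphi(e^{-im\cdot x_t}F_{x_t}).
$$
Here $a(\omega f)\theta^{-1/2}$ is extended to $f\in\mathfrak g$ by (3.2). For $\psi\in\mathcal H$, let $Z$ solve (3.3) in $\mathcal H$ with $R_t=Q_t\theta^{-1/2}$ and $z=e^{ix_s\cdot p}\psi$. Set
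$$
\mathbb W_t[x,\kappa]\psi=e^{-\int_s^tV(x_r)dr}\,U(x_t,\kappa_t)Z_t. \tag{3.4}
$$

**Proposition 3.3.**

1. *The operator $\mathbb W_t[x,\kappa]$ is bounded on $\mathcal H$ and depends only on the paths on $[s,t]$. If $V$ is continuous, then $(x,\kappa,\psi)\mapsto\mathbb W_\bullet[x,\kappa]\psi$ is continuous into $C(I_s,\mathcal H)$.*
2. *Let $\kappa\in C(I_s,\mathfrak l_C)$ and $\psi\in\mathcal D$. Then $Z$ and $\mathbb W_\bullet[x,\kappa]\psi$ lie in $C(I_s,\mathcal D)$, and $Z\in C^1(I_s,\mathcal H)$. With $U_t=U(x_t,\kappa_t)$,*
$$
U_t\big(\dot Z_t-i\varphi(\omega\kappa_t)Z_t\big)=-\big(d\Gamma(\omega)-\sigma\cdot\varphi(F_{x_t})\big)U_tZ_t. \tag{3.5}
$$

*Proof.* By (3.2), the path $R\in C(I_s,\mathcal B(\mathcal H))$ depends continuously on $(x,\kappa)$. Also, $U$ is jointly strongly continuous. So (1) follows from Lem. 3.2.

In (2), Lem. 3.1(1) shows that $R$ is locally bounded and measurable in $\mathcal B(\mathcal D)$. Thus (3.3) has a solution in $C(I_s,\mathcal D)$, which equals $Z$ by uniqueness in $\mathcal H$. By Lem. 3.1(2), $UZ$ is continuous in $\mathcal D$ too.

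Testing (3.3) against $\mathcal C$ gives $\dot Z=(Q-\theta)Z$ weakly. The right side is continuous in $\mathcal H$, so $Z\in C^1(I_s,\mathcal H)$. Since $2ia(g)-i\varphi(g)=-\varphi(ig)$, we get
$$
\dot Z-i\varphi(\omega\kappa)Z=-\big(d\Gamma(\omega)+\varphi(i\omega\kappa)+\|\omega^{1/2}\kappa\|^2\big)Z+\sigma\cdot\varphi(e^{-im\cdot x}F_x)Z .
$$
Now apply $U_t$. For the first term use (2.5), which extends to $\mathcal D$ because $d\Gamma(\omega)$ is closed. For the second use (2.3) and the commutativity of the fields over $\mathfrak h_C$. This gives (3.5). ∎

## 4 Existence and uniqueness of solutions

Let $X=X^{s,\chi}$, and put $A(x)=e^{-im\cdot x}G_x$ and $b(x)=e^{-im\cdot x}\breve q_x$. We insert into (3.4) the process
$$
\kappa_t[X]=\int_s^te^{-(t-r)\omega}\{A(X_r)\cdot dX_r+b(X_r)\,dr\}. \tag{4.1}
$$

**Lemma 4.1.** *The process $\kappa=\kappa[X]$ has an adapted version with paths in $C(I_s,\mathfrak l_C)$. As an $\mathfrak h_C$-valued process it satisfies*
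$$
d\kappa=A(X)\cdot dX+(b(X)-\omega\kappa)\,dt. \tag{4.2}
$$

*Proof.* Define $j_t:\mathfrak l\to L^2(\mathbb R,\mathfrak l)$ by
$$
(j_tf)(k_0)=e^{-itk_0}\Big(\frac{\omega}{\pi(\omega^2+k_0^2)}\Big)^{1/2}f .
$$
The Fourier transform of the Poisson kernel gives $j_t^*j_r=e^{-|t-r|\omega}$. So each $j_t$ is an isometry, and $j_t$ and $j_t^*$ are strongly continuous in $t$. Therefore
$$
\kappa_t=j_t^*\int_s^tj_r\{A(X_r)\cdot dX_r+b(X_r)\,dr\} \tag{4.3}
$$
is a continuous version. It takes values in $\mathfrak l_C$, because the integrands in (4.1) do.

After multiplication by $1_{\{\omega\le n\}}$, (4.2) is the product rule for $e^{-t\omega}\int_s^te^{r\omega}\{\cdots\}$. Since $\omega\kappa$ is continuous in $\mathfrak h$, we may let $n\to\infty$. ∎

We abbreviate $\mathbb W[X]=\mathbb W[X,\kappa[X]]$. Let $\varrho(x)$ be the operator norm of the matrix $\big(\|\omega^{-1/2}(\sigma\cdot F_x)_{ij}\|\big)_{i,j}$.

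**Theorem 4.2.** *Let $X=X^{s,\chi}$, with $V(X_\bullet)\in L^1_{\rm loc}(I_s)$ a.s. Consider (1.1) with initial time $s$ and $\mathfrak F_s$-measurable initial value $\eta$.*

1. *If $\eta$ takes values in $\mathcal D$, then $\mathbb W[X]\eta$ is a semimartingale on $I_s$ with paths in $C(I_s,\mathcal D)$, and it solves (1.1).*
2. *Every solution with paths in $C(I_s,\hat{\mathcal D})$ is indistinguishable from $\mathbb W[X]\eta$.*
3. *Almost surely, $\ln\|\mathbb W_t[X]\|\le\int_s^t(\varrho^2-V)(X_r)\,dr$ for all $t\in I_s$.*

*Proof. Existence.* The scalar factor in (3.4) accounts for $V$, so we may assume $V=0$. By Prop. 3.3 and Lem. 4.1, $Z$ and $Y=\mathbb W[X]\eta$ are adapted with paths in $C(I_s,\mathcal D)$, and $Z$ has $C^1$ paths in $\mathcal H$.

Fix $\phi\in\mathcal C$ and put
$$
u(x,f)=U(x,f)^*\phi=e^{-i\varphi(f)}e^{ix\cdot p}\phi,\qquad(x,f)\in\mathbb R^\nu\times\mathfrak h_C .
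$$
The vector $\phi$ lies in a bounded spectral subspace of $(N,P)$. The group laws and the exponential series therefore show that $u$ is smooth, with bounded derivatives of each order. Write $g^x=e^{im\cdot x}g$. By (2.3),
$$
\partial_\ell u=iU^*p_\ell\phi,\qquad\partial_\ell^2u=-U^*p_\ell^2\phi,\qquad D_fu[g]=-iU^*\varphi(g^x)\phi=-i\varphi(g)u,
$$
$$
\partial_\ell D_fu[g]=U^*\varphi(g^x)p_\ell\phi,\qquad D_f^2u[g,g]=-U^*\varphi(g^x)^2\phi .
$$
Apply Itô's formula to $\langle\phi,Y_t\rangle=\langle u(X_t,\kappa_t),Z_t\rangle$. Use (4.2), together with $A(x)^x=G_x$ and $b(x)^x=\breve q_x$. With all coefficients evaluated at $X_t$, we obtain
$$
\begin{aligned}
d\langle\phi,Y\rangle={}&\langle iv\phi,Y\rangle\cdot dX
-\big\langle\{\tfrac12p^2-\varphi(G)\cdot p+\tfrac12\varphi(G)^2+i\varphi(\breve q)\}\phi,\,Y\big\rangle\,dt\\
&+\langle u,\dot Z-i\varphi(\omega\kappa)Z\rangle\,dt .
\end{aligned}
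$$
By (2.6), the operator in braces is $\frac12v^2+\frac i2\varphi(q)$. By (3.5), the last term is $-\langle\phi,(d\Gamma(\omega)-\sigma\cdot\varphi(F))Y\rangle\,dt$. Since $Y_t\in\hat{\mathcal D}$, this gives
$$
d\langle\phi,Y\rangle=-\langle\phi,ivY\rangle\cdot dX-\langle\phi,\hat HY\rangle\,dt .
$$
The processes $v(X)Y$ and $\hat H(X)Y$ are adapted and continuous in $\mathcal H$, so the integrals in (1.1) exist on $I_s$. Letting $\phi$ run through a countable dense set proves (1).

*Uniqueness.* Let $Y$ be any solution with paths in $C(I_s,\hat{\mathcal D})$, and apply Itô's formula to $\|Y\|^2$. The $dX$-term vanishes because $v$ is symmetric. The Itô correction $\|vY\|^2$ cancels $-\langle Y,v^2Y\rangle$. Hence
$$
d\|Y\|^2=-2\big\langle Y,(d\Gamma(\omega)-\sigma\cdot\varphi(F)+V)Y\big\rangle\,dt .
$$
By (2.1), $|\langle\psi,\sigma\cdot\varphi(F_x)\psi\rangle|\le2\varrho(x)\|\psi\|\,\|d\Gamma(\omega)^{1/2}\psi\|$. Gronwall's lemma now gives
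$$
\|Y_t\|\le\|Y_s\|\exp\int_s^t(\varrho^2-V)(X_r)\,dr. \tag{4.4}
$$
Applying (4.4) to $\mathbb W[X]\psi$, for $\psi$ in a countable dense subset of $\mathcal D$, proves (3). Applying it to $Y-\mathbb W[X](1+\Theta/n)^{-1}\eta$ and letting $n\to\infty$ proves (2). ∎

## 5 Dependence on initial conditions

We record two properties of (4.1).

**(R)** The vector $\kappa_t[X]$ is the limit in probability, in $\mathfrak g$, of the left Riemann sums of (4.1), since the integrands are continuous. In particular, $\kappa_t[X^{s,x}]$ is $\mathfrak F_{s,t}$-measurable, and $\kappa[X^{s,\chi}]=\kappa[X^{s,\chi'}]$ a.s. on $\{\chi=\chi'\}$.

**(C)** If $\chi_n\to\chi$ a.s., then $\kappa_t[X^{s,\chi_n}]\to\kappa_t[X^{s,\chi}]$ in probability for $t<\sup I$. Indeed, write $dX=dB+\beta\,dr$. By Hyp. 2.2(b), all integrands a.s. converge uniformly on $[s,t]$.

**Lemma 5.1.** *Let $s<\sup I$. Almost surely, the map $\mathbb Q^\nu\ni x\mapsto\kappa[X^{s,x}]$ extends to a continuous map $\kappa^s:\mathbb R^\nu\to C(I_s,\mathfrak g_C)$. Put $\kappa^s=0$ on the exceptional set. Then $\kappa^s_t(x)$ is $\mathfrak F_{s,t}$-measurable, and $\kappa^s(\chi)=\kappa[X^{s,\chi}]$ a.s. for every $\mathfrak F_s$-measurable $\chi$.*

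*Proof.* Let $s=0$. We use (4.3) with $\mathfrak g$ in place of $\mathfrak l$ and split $dX=dB+\beta\,dr$. The Lebesgue integral
$$
\int_0^\bullet j_r\{A(\Xi_{0,r}(x))\cdot\beta(r,\Xi_{0,r}(x))+b(\Xi_{0,r}(x))\}\,dr
$$
is a.s. continuous in $x$, by Hyp. 2.2(b),(c) and dominated convergence.

The map $A$ is globally Lipschitz into $\mathfrak g^\nu$, because $\partial_\ell A=e^{-im\cdot x}(\partial_\ell G-im_\ell G)$ and $(1+\omega)m^2\le w^2$. Put $K_t(x)=\int_0^tj_rA(X_r^{0,x})\cdot dB_r$. The Burkholder–Davis–Gundy inequality and Hyp. 2.2(d) give
$$
\mathbb E\sup_{r\le t}\|K_r(x)-K_r(y)\|^\alpha\le c_t|x-y|^\alpha .
$$
Since $\alpha>\nu$, Kolmogorov's criterion [Ku, Thm. 1.4.1] yields a version of $K$ that is continuous in $x$. Applying $j_t^*$ gives the extension.

The same argument works for $s>0$ if (c) and (d) hold with initial time $s$. This is taken for granted in [GMM, Sect. 9], and it is true for Brownian motion and bridges. App. B shows that the extension exists without this assumption.

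Measurability follows from (R), and so does the last assertion for $\mathbb Q^\nu$-valued $\chi$. For general $\chi$, approximate by $\mathbb Q^\nu$-valued variables and use (C) and continuity in $t$. ∎

## 6 Stochastic flow, strong Markov property, and strong solutions

In this section $V$ is bounded and continuous. For $s<\sup I$ and $t\in I_s$, define
$$
\Lambda_{s,t}(x,\psi)=\big(\Xi_{s,t}(x),\ \mathbb W_t[\Xi_{s,\bullet}(x),\kappa^s(x)]\psi\big). \tag{6.1}
$$
If $I=[0,T]$, let $\Lambda_{T,T}$ be the identity.

**Theorem 6.1 (Stochastic flow).**

1. *At every sample point, $\Lambda_{s,t}(x,\psi)$ is continuous in $(t,x,\psi)\in I_s\times\mathbb R^\nu\times\mathcal H$, and $\Lambda_{s,s}$ is the identity.*
2. *For $\mathfrak F_s$-measurable $(\chi,\eta):\Omega\to\mathbb R^\nu\times\mathcal H$, we a.s. have $\Lambda_{s,\bullet}(\chi,\eta)=(X^{s,\chi},\mathbb W[X^{s,\chi}]\eta)$. For $\mathcal D$-valued $\eta$, this is the unique solution of (2.7) and (1.1).*
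3. *For $r\le s$, outside one null set, $\Lambda_{r,t}=\Lambda_{s,t}\circ\Lambda_{r,s}$ on $\mathbb R^\nu\times\mathcal H$ for all $t\in I_s$.*
4. *The map $(t',x,\psi,\gamma)\mapsto\Lambda_{s,t'}(x,\psi)(\gamma)$, with $t'\in[s,t]$, is measurable for the product of the Borel $\sigma$-algebra and $\mathfrak F_{s,t}$. In particular, $\Lambda_{s,\bullet}$ is independent of $\mathfrak F_s$.*

*Proof.* Assertions (1), (2) and (4) follow from Prop. 3.3(1), Lem. 5.1 and Thm. 4.2.

For (3), fix $x$ and $\psi\in\mathcal D$. Then $\Lambda_{r,s}(x,\psi)$ is $\mathfrak F_s$-measurable and a.s. lies in $\mathbb R^\nu\times\mathcal D$. By (2), both sides of the identity solve the system on $I_s$ with this initial value, so they are indistinguishable. Take a countable dense set of pairs $(x,\psi)$ and use (1). ∎

For a bounded Borel function $f$ on $\mathbb R^\nu\times\mathcal H$ with values in a separable Hilbert space, put $\Pi_{s,t}f(x,\psi)=\mathbb Ef(\Lambda_{s,t}(x,\psi))$.

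**Theorem 6.2 (Feller and Markov properties).** *If $f$ is continuous, then $\Pi_{s,t}f(x,\psi)$ is continuous in $(t,x,\psi)$. For $r\le s\le t$ and $\mathfrak F_r$-measurable $(\chi,\eta)$,*
$$
\mathbb E\big[f(\Lambda_{r,t}(\chi,\eta))\,\big|\,\mathfrak F_s\big]=(\Pi_{s,t}f)(\Lambda_{r,s}(\chi,\eta))\quad\text{a.s.}
$$

*Proof.* Continuity follows from Thm. 6.1(1) and dominated convergence. The identity follows from Thm. 6.1(3), since $\Lambda_{r,s}(\chi,\eta)$ is $\mathfrak F_s$-measurable and $\Lambda_{s,t}$ is independent of $\mathfrak F_s$. ∎

**Theorem 6.3 (Strong Markov property).** *Let $I=[0,\infty)$, let $\tau\ge s$ be a stopping time, and let $(\chi,\eta)$ be $\mathfrak F_s$-measurable. For Borel $f\ge0$ on $C([0,\infty),\mathbb R^\nu\times\mathcal H)$, put $g(r,x,\psi)=\mathbb Ef(\Lambda_{r,r+\bullet}(x,\psi))$. Then*
$$
\mathbb E\big[f(\Lambda_{s,\tau+\bullet}(\chi,\eta))\,\big|\,\mathfrak F_\tau\big]=g(\tau,\Lambda_{s,\tau}(\chi,\eta))\quad\text{a.s. on }\{\tau<\infty\}.
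$$

*Proof.* By a monotone class argument, we may assume that $f$ is bounded, continuous, and depends only on the path on some interval $[0,t]$.

We first show that $g$ is jointly continuous. The drift is continuous and solutions do not explode. So, by Girsanov's theorem [LS, §7.2], the law of $X^{r,x}_{r+\bullet}$ on $[0,t]$ is equivalent to that of $x+B$, with density
$$
\mathcal E^{r,x}=\exp\Big(\int_0^t\beta(r+t',x+B_{t'})\cdot dB_{t'}-\frac12\int_0^t|\beta(r+t',x+B_{t'})|^2dt'\Big).
$$
By (R), $\kappa$ is the same function of the path under both laws. Hence
$$
g(r,x,\psi)=\mathbb E\big[\mathcal E^{r,x}f(x+B,\mathbb W[x+B]\psi)\big].
$$
The densities are continuous in probability in $(r,x)$ and have mean one, so they are continuous in $L^1$. The second factor is bounded and has a version continuous in $(x,\psi)$, by Thm. 6.1 for $\beta=0$. Thus $g$ is continuous.

For deterministic $\tau$, the assertion follows as in Thm. 6.2. In general, put $\tau_n=2^{-n}\lceil2^n\tau\rceil$ and let $E\in\mathfrak F_\tau$ with $E\subset\{\tau<\infty\}$. Summing over the values of $\tau_n$ gives
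$$
\mathbb E\big[1_Ef(\Lambda_{s,\tau_n+\bullet}(\chi,\eta))\big]=\mathbb E\big[1_Eg(\tau_n,\Lambda_{s,\tau_n}(\chi,\eta))\big].
$$
Let $n\to\infty$, using the continuity of $f$, $g$ and the paths. ∎

**Theorem 6.4 (Strong solutions).** *There is a measurable map $\Lambda^{\rm W}_t(x,\psi,\cdot)$ on Wiener space, adapted to the augmented canonical filtration, with the following property. For every basis and Brownian motion $B$ satisfying Hyp. 2.2 with the given $\beta$, and every $\mathfrak F_0$-measurable $(\chi,\eta)$,*
$$
(X^{0,\chi},\mathbb W[X^{0,\chi}]\eta)=\Lambda^{\rm W}_\bullet(\chi,\eta,B)\quad\text{a.s.}
$$
*In particular, $\Lambda^{\rm W}$ is a version of the flow $\Lambda_{0,\bullet}$ constructed on Wiener space.*

*Proof.* Fix one such basis. The pair $(\Xi_{0,\bullet},\kappa^0)$ is a random element of the Polish space $C(I\times\mathbb R^\nu,\mathbb R^\nu\times\mathfrak g_C)$. It is measurable for the augmentation of $\sigma(B)$, so it a.s. equals $(\Xi^{\rm W},\kappa^{\rm W})(B)$ for a Borel map on Wiener space. Define $\Lambda^{\rm W}$ from this map by (6.1).

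For each $x$, the process $\Xi^{\rm W}(x,B)$ is adapted to the augmented filtration of $B$ and solves (2.7) with locally integrable drift on $I$. Moreover, $\kappa^{\rm W}_t(x,B)$ is the limit in probability of the Riemann sums in (R). These statements depend only on the law of $B$, so they hold on any other basis.

By uniqueness for (2.7), on that basis too, $(\Xi^{\rm W},\kappa^{\rm W})(B)=(\Xi_{0,\bullet},\kappa^0)$ a.s. This holds first at rational $x$, and then at all $x$ by continuity. Now apply Thm. 6.1(2). ∎

This completes the proof of Thm. 1.1.

## A A counterexample without the infrared condition

**Proposition A.1.** *There are data satisfying all hypotheses of [GMM, Thm. 1.1], and a vector $\eta\in\hat{\mathcal D}$, for which (1.1) has no solution with paths in $C(I,\hat{\mathcal D})$.*

*Proof.* Take $I=[0,\infty)$, $\nu=2$, $X=B=(B^1,B^2)$, $L=1$, and let $\xi$, $F$, $V$ vanish. Let $\mathcal M=\mathbb Z\setminus\{0\}$ with counting measure, and $(Cf)(j)=\overline{f(-j)}$. For $j\ge1$ put
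$$
n_j=8^{4j},\qquad\omega(\pm j)=1/n_j,\qquad m(\pm j)=(\pm8^j,0),\qquad g(\pm j)=2^{-j}n_j^{-1/2}.
$$
Let $G_x=(0,g)$ for all $x$. Then $g\in\mathfrak k\cap\mathfrak h_C$ and $m\cdot G=0$, so the hypotheses hold.

Let $\eta_j$ be the normalized state with $n_j$ bosons in each of the modes $j$ and $-j$, and no others. Then $P\eta_j=0$ and $d\Gamma(\omega)\eta_j=2\eta_j$. Hence $\eta=\sum_j2^{-j}\eta_j\in\hat{\mathcal D}$. By Thm. 4.2(2), a solution would satisfy $Y_1=UZ_1$, where $U=U(B_1,\kappa_1)$ and $Z_0=\eta$.

Let $\mathcal F_j$ be the space of states with at most $2n_j$ bosons, all in the modes $\pm j$. Since $F=0$, the operator $Q_t$ contains no creation operator. So the solution of (3.3) starting at $\eta_j$ stays in $\mathcal F_j$. At time $1$, its $2n_j$-boson component is $\lambda\eta_j$, where
$$
\lambda=\exp\Big(-2-\int_0^1\|\omega^{1/2}\kappa_t\|^2dt\Big)>0 .
$$
Let $\phi_j$ be the normalized state obtained from $\eta_j$ by adding one boson in mode $j$. By (2.5),
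$$
\langle P_1U\phi_j,Y_1\rangle=\big\langle(P_1+\varphi(im_1\kappa_1)+\langle\kappa_1,m_1\kappa_1\rangle)\phi_j,\,Z_1\big\rangle .
$$
Counting the bosons in the modes $\pm j$ shows that only the annihilation part of $\varphi$ contributes, and that it pairs only with $2^{-j}\lambda\eta_j$. Therefore
$$
|\langle P_1U\phi_j,Y_1\rangle|=2^{-j}\lambda\,8^j\sqrt{n_j+1}\,|\kappa_1(j)|\ge\lambda2^j|\zeta_j|,\qquad
\zeta_j=\int_0^1e^{-(1-r)/n_j-i8^jB^1_r}\,dB^2_r .
$$
Given $B^1$, the real and imaginary parts of $\zeta_j$ are centered Gaussians whose variances sum to at least $e^{-2}$. Thus $\mathbb P(|\zeta_j|\le\varepsilon)\le c\varepsilon$ uniformly in $j$, and the sequence $2^j|\zeta_j|$ is a.s. unbounded. If $Y_1$ were in $\hat{\mathcal D}$, the left side would be at most $\|P_1Y_1\|$ for all $j$. This is a contradiction. ∎

## B Positive initial times

We show that the extension in Lem. 5.1 exists for $0<s<\sup I$, although Hyp. 2.2(c),(d) concern only the initial time $0$. Readers who assume (c) and (d) for all initial times may skip this appendix.

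We use the following result on finite-dimensional equations. For a bounded Borel drift, (2.7) has pathwise unique strong solutions [Ve]. They form a stochastic flow of homeomorphisms of $\mathbb R^\nu$, which is jointly continuous together with its inverse [MNP, Def. 1 and Thm. 3].

Fix $x_0$, and let $O$ be the open unit ball around it. Choose a bounded continuous $\beta'$ that equals $\beta$ on $[0,s]\times\overline O$. Let $\Xi'$ be its flow, and put $z_r(y)=(\Xi'_{r,s})^{-1}(y)$ for $0\le r\le s$.

The process $r\mapsto z_{s-r}(x_0)$ is a Brownian motion with bounded drift, adapted to $(\mathfrak F_{s-r,s})_r$. By Girsanov's theorem, it stays in $O$ with positive probability. By continuity, there is a closed ball $O'$ around $x_0$ such that
$$
E=\{z_r(y)\in O\text{ for all }r\le s,\ y\in O'\}\in\mathfrak F_s
$$
has positive probability.

For rational $z$, pathwise uniqueness shows that $\Xi_{0,\bullet}(z)$ and $\Xi'_{0,\bullet}(z)$ agree on $[0,s]$ until they leave $O$. By continuity, they agree on $[0,s]$ for every $z$ whose $\Xi'$-trajectory stays in $O$. Hence, a.s. on $E$, we have $\Xi_{0,s}(z_0(y))=y$ for all $y\in O'$.

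For constant $z$, splitting the integral (4.1) at $s$ gives
$$
\kappa_t\big[X^{s,\Xi_{0,s}(z)}\big]=\kappa^0_t(z)-e^{-(t-s)\omega}\kappa^0_s(z),\qquad t\in I_s .
$$
By (R), (C) and continuity, this extends to $\mathfrak F_s$-measurable $z$. Take $z=z_0(y)$. It follows that, a.s. on $E$, the map $y\mapsto\kappa[X^{s,y}]$ is uniformly continuous on $O'\cap\mathbb Q^\nu$.

By (R), the event that this map is uniformly continuous is independent of $\mathfrak F_s$. Up to a null set it contains $E$, which lies in $\mathfrak F_s$ and has positive probability. So it has probability one. The interiors of countably many such balls $O'$ cover $\mathbb R^\nu$, which gives the extension. ∎
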